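\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Total scalar curvature under an upper curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp upper bound for the total scalar curvature, in terms of the volume, of a closed manifold of any dimension with sectional curvature between $19/20$ and $1$. In dimension three, this is the Riemannian form of the Charney--Davis sign conjecture for the cone over such a manifold. With no lower curvature bound, we prove the same inequality on average over the balls of radius $\pi$, provided these are embedded.
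\end{abstract}
\maketitle

\section{Introduction}

On a closed connected surface, the integral of the scalar curvature is at most $8\pi$. This consequence of the Gauss--Bonnet formula is the case $n=2$ of the inequality
\begin{equation}\label{main}
\int_M\Scal\leq (n-1)(n-2)\vol(M)+2(n-1)\omega_n,
\end{equation}
where $n=\dim M$ and $\omega_n$ is the volume of the unit sphere $S^n$. For $n\geq3$ a curvature hypothesis is needed. Ge, Li and Li \cite{GLL} recently proved \eqref{main} when the curvature operator is \emph{at least} that of the unit sphere.

Here we study \eqref{main} when the sectional curvature is \emph{at most} $1$. The question comes from the Hopf sign problem. For $n=3$, the Gauss--Bonnet curvature concentrated at the vertex of the cone $dr^2+r^2g$ over $(M,g)$ is
\[
\kappa(M)=1-\frac1{8\pi^2}\int_M(\Scal-2),
\]
so \eqref{main} says that $\kappa(M)\geq0$. Charney and Davis \cite{CD} conjectured that the vertex curvature of a nonpositively curved piecewise Euclidean $2k$-manifold is zero or has the sign of $(-1)^k$. Thus \eqref{main} for $\mathrm{CAT}(1)$ metrics on $S^3$ is the Riemannian form of their conjecture in dimension four.

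\begin{theorem}\label{th1}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq3$ with $\frac{19}{20}\leq\sec\leq1$. Then
\[
\int_M\Scal\leq (n-1)(n-2)\vol(M)+\frac{2(n-1)\omega_n}{|\pi_1(M)|},
\]
with equality if and only if $\sec\equiv1$. In particular, for $n=3$ we have $\kappa(M)\geq0$, with equality only for the unit sphere.
\end{theorem}

The pinching constant does not depend on $n$. We can rewrite \eqref{main} as
\[
\int_M\big(n(n-1)-\Scal\big)\geq2(n-1)\big(\vol(M)-\omega_n\big),
\]
and round spheres of radius $r\searrow1$ show that the factor $2(n-1)$ is optimal.

Without a lower curvature bound, we obtain \eqref{main} on average over the open balls $B_p$ of center $p$ and radius $\pi$.

\begin{theorem}\label{th2}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$ with $\sec\leq1$ and injectivity radius at least $\pi$. Then
\[
\frac1{\vol(M)}\int_M\left(\int_{B_p}\big(\Scal-(n-1)(n-2)\big)\right)dp\leq2(n-1)\omega_n .
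\]
\end{theorem}

These results fall short of the full conjecture. We do not treat piecewise spherical links, and we use the pinching to pass from the balls $B_p$ to the whole of $M$.

The paper is organized as follows. Section \ref{s2} fixes the notation for double forms and Jacobi tensors. In Section \ref{s3} we apply the Stokes formula to a transgression form along a family of unit vectors indexed by a triangle. This proves \eqref{main} on $B_p$, up to a term whose integrand changes sign at distance $\pi/2$ from $p$. In Section \ref{s4} we show that the average of this term over $p$ has the favorable sign. In Section \ref{s5} we show that under pinching it also dominates the average volume of $M\setminus B_p$.

\subsubsection*{Historical note}
The vertex curvatures of piecewise flat spaces were studied by Cheeger, M\"uller and Schrader \cite{CMS}. Davis and Okun \cite{DO} proved the Charney--Davis conjecture for $3$-spheres made of all-right simplices, using $\ell^2$-homology.

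Petrunin \cite{Pet} bounded the total scalar curvature from above under a lower sectional curvature bound. The sharp bound $n(n-1)\omega_n$ for curvature operator at least the identity is due independently to Ge, Li and Li \cite{GLL} and to Xu \cite{Xu}. In odd dimensions, their proofs smooth the cone over $M$ by an expanding Ricci soliton. We use no smoothing of the cone. Under an upper curvature bound, Fujioka \cite{Fuj} obtained an estimate in the direction opposite to ours. Green \cite{Gre} proved $\int_M\Scal\leq n(n-1)\vol(M)$ when the conjugate radius is at least $\pi$, and we borrow his device of integrating along the geodesic flow.

Our transgression consists of the first two terms of Chern's form \cite{Ch1}. This truncation, and the use of Milnor's four-dimensional inequality to give a sign to its differential, appear in Xu's treatment of nonnegatively curved manifolds with a pole \cite{Xu}. We write transgressions with double forms and polytopes of unit sections as in Moroianu \cite{Mor}.

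\section{Double forms and the curvature defect}\label{s2}

Throughout, $(M,g)$ is closed, $n\geq3$ and $\sec\leq1$. We set
\begin{align*}
m=n-1,&& f=\frac{\Scal-(n-1)(n-2)}{2(n-1)}.
\end{align*}
Then $f\leq1$, and \eqref{main} reads $\int_Mf\leq\omega_n$.

\subsection{The cone connection}
The \emph{curvature defect} is the algebraic curvature tensor
\[
G(X,Y;Z,W)=g(X,Z)g(Y,W)-g(X,W)g(Y,Z)-g(R(X,Y)W,Z).
\]
Its sectional curvatures are $1-\sec\geq0$. In an orthonormal frame,
\begin{equation}\label{fG}
f=1-\frac1m\sum_{a<b}G(e_a,e_b;e_a,e_b).
\end{equation}

Let $E=\bR e\oplus TM$, where $e$ is a unit vector orthogonal to $TM$. We endow $E$ with the metric connection
\begin{align*}
D_Xe=X,&& D_XY=\nabla_XY-g(X,Y)e.
\end{align*}
Its curvature annihilates $e$ and satisfies $\langle R^D(X,Y)W,Z\rangle=-G(X,Y;Z,W)$.

For a manifold $N$ mapped to $M$, let $\Omega^{i,j}$ be the space of $i$-forms on $N$ with values in the pull-back of $\Lambda^jE$. These \emph{double forms} are multiplied by the rule
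\[
(\alpha\otimes a)(\beta\otimes b)=(\alpha\wedge\beta)\otimes(a\wedge b).
\]
The twisted exterior differential, still denoted $D$, is an antiderivation for the first degree. Contraction $u\lrcorner$ with a section $u$ of $E$ is an antiderivation for the second degree. We view $G$ as the double form $\sum_{a<b}G(\cdot,\cdot\,;e_a,e_b)\otimes e_a\wedge e_b\in\Omega^{2,2}$. The formula for $R^D$ and the Bianchi identity become
\begin{align}\label{bianchi}
D^2u=u\lrcorner G,&& DG=0.
\end{align}
When the pull-back of $E$ is oriented, the Berezin integral $\cB:\Omega^{*,n+1}\to\Omega^*(N)$ extracts the coefficient of the volume element of $E$. It satisfies $d\cB=\cB D$.

We shall use Milnor's inequality (see \cite{Ch2}): an algebraic curvature tensor with nonnegative sectional curvature on a Euclidean $4$-space has nonnegative Gauss--Bonnet integrand. Hence for every $4$-dimensional subspace $W\subset T_xM$,
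\begin{align}\label{milnor}
\tfrac12G^2|_W=P(W)\,\vol_W\otimes\vol_W,&& P(W)\geq0.
\end{align}

\subsection{Jacobi tensors}
For $w$ in the unit tangent bundle $SM$, let $\gamma$ be the geodesic with $\gamma'(0)=w$, and put $\nu=\gamma'(t)$. We identify the spaces $\nu^\perp$ by parallel transport. Let $\Gamma\geq0$ be the symmetric endomorphism of $\nu^\perp$ given by $G(\nu,\cdot\,;\nu,\cdot)$, and let $J$ be the Jacobi tensor:
\begin{align*}
J''+J=\Gamma J,&& J(0)=0,&& J'(0)=I.
\end{align*}
By the Rauch and Hessian comparison theorems, for $0<t<\pi$ the tensor $J(t)$ is invertible and
\[
V(t):=J'J^{-1}-\cot t
\]
is symmetric and nonnegative. Moreover $V(t)=O(t)$ as $t\to0$, and
\begin{equation}\label{ric}
V'=\Gamma-2\cot t\;V-V^2.
\end{equation}
Writing $\adj$ for the adjugate, define
\begin{align*}
\rho(t)=\frac{\det J(t)}{\sin^mt},&&\eta(t)=\rho(t)\tr\big(\Gamma\adj V(t)\big)\geq0.
\end{align*}
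Since $\sin t\,J'-\cos t\,J=\sin t\,VJ$, we have
\begin{equation}\label{bdd}
\sin^{2m-1}t\;\eta(t)=\tr\big(\adj(\sin t\,J'-\cos t\,J)\,\Gamma J\big).
\end{equation}
In particular, the left-hand side is bounded on $SM\times(0,\pi)$.

\section{Transgression forms}\label{s3}

Let $u$ be a unit section of the oriented pull-back of $E$ to a manifold $N$, and set $\theta=Du\in\Omega^{1,1}$. Define
\[
\cT(u)=\cB\left[\frac{u\,\theta^n}{n!}-\frac1m\,\frac{u\,\theta^{n-2}G}{(n-2)!}\right]\in\Omega^n(N).
\]
The next lemma is a case of Chern's identities \cite{Ch1}; compare \cite{Xu}.

\begin{lem}\label{dT}
We have $\displaystyle d\cT(u)=-\frac1m\,\cB\left[\frac{G^2}{2}\,\frac{\theta^{n-3}}{(n-3)!}\right]$.
\end{lem}
\begin{proof}
Since $|u|=1$, we have $u\lrcorner\theta=0$ and $\theta^{n+1}=0$. Every $Z\in\Omega^{*,n+1}$ satisfies $Z=u\,(u\lrcorner Z)$. Therefore
\begin{align*}
G\theta^{n-1}=u\,(u\lrcorner G)\theta^{n-1},&& G^2\theta^{n-3}=2u\,(u\lrcorner G)G\theta^{n-3}.
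\end{align*}
By \eqref{bianchi}, $D(\theta^k)=k(u\lrcorner G)\theta^{k-1}$. It follows that
\begin{align*}
D(u\theta^n)=nG\theta^{n-1},&& D(u\theta^{n-2}G)=G\theta^{n-1}+\tfrac{n-2}2\,G^2\theta^{n-3}.
\end{align*}
The terms in $G\theta^{n-1}$ cancel in $d\cT(u)$.
\end{proof}

\begin{prop}\label{local}
If the injectivity radius at $p$ is at least $\pi$, then
\[
\int_{B_p}f\leq\omega_n+\frac1m\int_{S_pM}\int_0^\pi\cos t\,\sin^{2m-1}t\;\eta(t)\,dt\,dw.
\]
\end{prop}
\begin{proof}
Let $\Delta$ be the triangle $\{0\leq t\leq\alpha\leq\pi\}$, oriented by $dt\wedge d\alpha$. Orient $T_pM$, and map $N=\Delta\times S_pM$ to $M$ by $(t,\alpha,w)\mapsto\exp_p(tw)$. The pull-backs of $TM$ and $E$ are then oriented. Consider the unit section
\[
u=-\cos\alpha\;e+\sin\alpha\;\nu,
\]
which is smooth on all of $N$. For $\xi$ tangent to $S_pM$ we have
\begin{align*}
D_\xi u=(\sin\alpha\,J'-\cos\alpha\,J)\xi,&& D_{\partial_\alpha}u=-D_{\partial_t}u=u^\perp:=\sin\alpha\;e+\cos\alpha\;\nu.
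\end{align*}
Note that $u\wedge u^\perp=-e\wedge\nu$.

At a point with $0<t<\pi$, choose a positive orthonormal frame $(\nu,e_1,\ldots,e_m)$ with $Ve_i=v_ie_i$. Let $(dt,e^1,\ldots,e^m)$ be the pull-back of the dual coframe, so that
\[
d\sigma:=e^1\wedge\ldots\wedge e^m=\det J\,dw.
\]
Then
\begin{align*}
\theta=(d\alpha-dt)\otimes u^\perp+\sum_iU_i\,e^i\otimes e_i,&& U_i=v_i\sin\alpha+\frac{\sin(\alpha-t)}{\sin t}.
\end{align*}
The triangle has been chosen so that all the $U_i$ are nonnegative.

The double form $G$ does not involve $e$. In Lemma \ref{dT}, the vector $e$ can therefore come only from $u^\perp$. Hence $d\cT(u)=0$ for $n=3$, while for $n\geq4$
\[
d\cT(u)=\frac{\sin\alpha}m\sum_{i<j<k}P\big(\mathrm{span}(\nu,e_i,e_j,e_k)\big)\prod_{l\neq i,j,k}U_l\;\,dt\wedge d\alpha\wedge d\sigma.
\]
By \eqref{milnor} and the Stokes formula, $\int_{\partial N}\cT(u)\geq0$. We now evaluate the three faces.

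On the face $\alpha=\pi$ we have $u=e$, and $\cT(u)=f\,dt\wedge d\sigma$ by \eqref{fG}. This side of $\Delta$ is traversed with $t$ decreasing, so it contributes $-\int_{B_p}f$.

On the face $t=0$ the map to $M$ is constant, so $G$ pulls back to zero and $\cT(u)=-\sin^m\alpha\,d\alpha\wedge dw$. This side is traversed with $\alpha$ decreasing, so it contributes $\omega_n$.

On the face $\alpha=t$ we have $\theta=\sin t\sum_iv_i\,e^i\otimes e_i$, so $\theta^n=0$. In the second term of $\cT(u)$, the vector $e$ must come from $u$. Thus
\[
\cT(u)=\frac{\cos t}m\,\sin^{m-1}t\;\tr(\Gamma\adj V)\,dt\wedge d\sigma=\frac1m\cos t\,\sin^{2m-1}t\;\eta(t)\,dt\wedge dw.
\]
This side is traversed with $t$ increasing. Adding the three contributions gives the result.
\end{proof}

\section{The average over the unit tangent bundle}\label{s4}

We now fix the endpoint of the geodesic and let its origin move. For $\nu\in SM$ and $0<s<\pi$, let $\gamma$ be the geodesic with $\gamma'(s)=\nu$. We denote by $V_s(\nu)$, $\rho_s(\nu)$, $\eta_s(\nu)$ the values of $V$, $\rho$, $\eta$ at time $s$ along $\gamma$. A dot stands for the derivative in $s$ with $\nu$ fixed, while a prime remains the derivative along a geodesic with fixed origin. The endomorphism $\Gamma$ at $\nu$ does not depend on $s$.

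\begin{lem}\label{mono}
Let $\xi\perp\nu$ be a unit vector. Let $X$ be the Jacobi field along $\gamma$ with $X(0)=0$ and $X(s)=\xi$, and set $Y(t)=\frac{\sin s}{\sin t}X(t)$. Then $|Y|\leq1$ on $(0,s]$, and
\begin{equation}\label{Vdot}
\langle\dot V_s\xi,\xi\rangle=\frac2{\sin^2s}\int_0^s\langle V(t)Y,Y\rangle\,dt.
\end{equation}
Moreover, $V_s$, $\rho_s$ and $\eta_s$ are nondecreasing in $s$.
\end{lem}
\begin{proof}
Along the reversed geodesic $r\mapsto\exp(-r\nu)$, let $C,S$ be the Jacobi tensors with $C(0)=S'(0)=I$ and $C'(0)=S(0)=0$. They do not depend on $s$. The Jacobi tensor equal to $I$ at $r=0$ and to $0$ at $r=s$ is
\[
L(r)=C(r)-S(r)S(s)^{-1}C(s)=J(s-r)J(s)^{-1}.
\]
Differentiating at $r=0$ gives $V_s=S(s)^{-1}C(s)-\cot s$. The Wronskian $S^TL'-(S')^TL$ is constant and equal to $-I$, so $L'(s)=-S(s)^{-T}$ and $J(s)=S(s)^T$. Consequently
\[
\dot V_s=\frac1{\sin^2s}+S(s)^{-1}L'(s)=\frac1{\sin^2s}-J(s)^{-T}J(s)^{-1}.
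\]
Now $Y'=VY$, so $|Y|$ is nondecreasing. Since $|Y(s)|=1$ and $|Y(0^+)|=\sin s\,|J(s)^{-1}\xi|$, we obtain \eqref{Vdot}. In particular $\dot V_s\geq0$.

Next, $\rho_s=\det S(s)/\sin^ms$ is nondecreasing, because $S'S^{-1}\geq\cot s$.

Finally, write $\Gamma=\sum_a\lambda_a\,\zeta_a\otimes\zeta_a$ with $\lambda_a\geq0$ and $|\zeta_a|=1$. Let $V^\zeta$ denote the restriction of the quadratic form $V$ to $\zeta^\perp$. Then
\begin{equation}\label{etasum}
\eta_s=\rho_s\sum_a\lambda_a\det V_s^{\zeta_a},
\end{equation}
and all the factors are nonnegative and nondecreasing.
\end{proof}

With respect to the Liouville measure on $SM$, set
\[
Q=\frac1{2m^2}\int_{SM}\int_0^\pi\sin^{2m}s\;\dot\eta_s(\nu)\,ds\,d\nu\geq0.
\]

\begin{prop}\label{aver}
If the injectivity radius of $M$ is at least $\pi$, then $Q$ is finite and
\[
\int_M\left(\int_{B_p}f\right)dp\leq\omega_n\vol(M)-Q.
\]
\end{prop}
\begin{proof}
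Integrate Proposition \ref{local} over $p$. The geodesic flow preserves the Liouville measure, so the last term there becomes
\[
\frac1m\int_{SM}\int_0^\pi\cos s\,\sin^{2m-1}s\;\eta_s(\nu)\,ds\,d\nu.
\]
By \eqref{bdd}, this integral is finite and $\sin^{2m}s\;\eta_s$ tends to zero at both ends of $(0,\pi)$. An integration by parts in $s$ shows that it equals $-Q$.
\end{proof}

Since $Q\geq0$, this proves Theorem \ref{th2}.

\section{Pinched manifolds}\label{s5}

In this section $M$ is simply connected and $\delta\leq\sec\leq1$, with $\delta=\frac{19}{20}$. By Klingenberg's theorem \cite{Kli}, a closed simply connected manifold with $\frac14<\sec\leq1$ has injectivity radius at least $\pi$, so Proposition \ref{aver} applies. Set
\begin{align*}
\epsilon=\tfrac1{20},&&\tau=\tfrac1{12},&& c(t)=\max(0,-\cot t),&& h(t)=1+\tau c(t).
\end{align*}
Thus $0\leq\Gamma\leq\epsilon$.

\subsection{A quantitative form of the monotonicity}
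Hessian comparison gives
\[
V(t)\leq v_\delta(t):=\sqrt\delta\cot(\sqrt\delta\,t)-\cot t.
\]
The function $v_\delta$ is positive and increasing on $(0,\pi)$, and it solves \eqref{ric} with $\Gamma=\epsilon$. Hence $(v_\delta\sin^2t)^{-1}+\cot t$ has derivative $-\epsilon(v_\delta\sin t)^{-2}<0$. Its limit at $\pi$ is $-\sqrt\delta\cot(\pi\sqrt\delta)=12.22\ldots$. It follows that
\begin{equation}\label{N}
\frac1{v\sin^2t}+\cot t\geq\frac1\tau\qquad\text{whenever }0<v\leq v_\delta(t).
\end{equation}
We deduce that
\begin{equation}\label{vmax}
h(t)\,v_\delta(t)\sin^2t\leq\tau\qquad\text{for }0<t<\pi.
\end{equation}
Indeed, for $t\geq\pi/2$ this restates \eqref{N}, and for $t\leq\pi/2$ it follows from $v_\delta(t)\leq v_\delta(\pi/2)\leq\tau$.

\begin{lem}\label{quant}
For every unit vector $\xi\perp\nu$,
\[
\langle\dot V_s\xi,\xi\rangle\geq\tfrac{32}5\,h(s)^2\sin^2s\;\langle V_s\xi,\xi\rangle^2.
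\]
\end{lem}
\begin{proof}
Let $v=\langle V_s\xi,\xi\rangle$, and put $q=\langle VY,Y\rangle$ with $Y$ as in Lemma \ref{mono}. Then $q\geq0$, $q(0^+)=0$ and $q(s)=v$. From \eqref{ric}, $Y'=VY$ and $|Y|\leq1$, we get on $(0,s]$
\begin{align*}
q'=\big\langle(\Gamma+V^2-2\cot t\;V)Y,Y\big\rangle\leq\epsilon+bq,&& b:=v_\delta(s)+2c(s).
\end{align*}
Therefore
\[
\int_0^sq\,dt\geq\int_0^s\frac{qq'}{\epsilon+bq}\,dt=\int_0^v\frac{r\,dr}{\epsilon+br}\geq\frac{v^2}{2(\epsilon+bv)}.
\]
In view of \eqref{Vdot}, it remains to check that $h^2\sin^4s\,(\epsilon+bv)\leq\frac5{32}$. We have
\begin{align*}
h^2\sin^2s\leq(\sin s+\tau|\cos s|)^2\leq1+\tau^2,&& 2hc\sin^2s\leq1+2\tau.
\end{align*}
Together with $v\leq v_\delta(s)$ and \eqref{vmax}, these give
\[
h^2\sin^4s\,(\epsilon+bv)\leq\epsilon(1+\tau^2)+\tau^2+\tau(1+2\tau)=\tfrac{89}{576}<\tfrac5{32}.\qedhere
\]
\end{proof}

\subsection{The volume beyond distance $\pi$}

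\begin{prop}\label{far}
We have $\displaystyle\int_M\vol(M\setminus B_p)\,dp\leq\tfrac56\,Q$.
\end{prop}
\begin{proof}
Fix $w\in SM$, with geodesic $\gamma$ and cut time $\ell\geq\pi$. We claim that
\begin{equation}\label{ray}
\int_\pi^\ell\det J\,dt\leq\frac m{m+1}\cdot\frac5{32(m-1)^2}\int_0^\pi\sin^{2m}t\;\dot\eta_t(\gamma'(t))\,dt.
\end{equation}
We may assume $\ell>\pi$, so that $\det J(\pi)>0$. Consider
\[
A(t)=\det(\sin t\,J'-\cos t\,J)=\sin^{2m}t\;\rho\det V.
\]
The Jacobi equation and \eqref{bdd} give
\begin{align}\label{Aprime}
A'=\sin^{2m}t\;\eta\geq0,&& A(0)=0,&& A(\pi)=\det J(\pi).
\end{align}
Let $t_0<\pi$ be the last zero of $A$ in $[0,\pi]$. On $(t_0,\pi)$ the tensor $V$ is positive definite, and we set
\[
H(t)=\frac{\tr V^{-1}}{\sin^2t}+m\cot t.
\]
By \eqref{N}, $H\geq m/\tau$. In particular $A/H\to0$ as $t\to t_0$.

An eigenvalue $k$ of $J'J^{-1}$ contributes $(\sin t+k\cos t)/(k\sin t-\cos t)$ to $H$. Hence $H$ extends continuously to $\pi$, with $H(\pi)=-\tr(J'J^{-1})(\pi)$. Since the Ricci curvature is nonnegative, $(\det J)^{1/m}$ is concave on $(0,\ell)$. Comparing it with its tangent line at $\pi$, we find
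\begin{equation}\label{tail}
\int_\pi^\ell\det J\,dt\leq A(\pi)\int_0^{m/H(\pi)}\Big(1-\frac{H(\pi)r}m\Big)^mdr=\frac m{m+1}\,\frac{A(\pi)}{H(\pi)}.
\end{equation}

We now estimate the derivative of $A/H$ on $(t_0,\pi)$. By \eqref{Aprime} and \eqref{ric},
\begin{align*}
A'=A\tr(\Gamma V^{-1}),&& H'=-\frac{\tr(\Gamma V^{-2})}{\sin^2t}.
\end{align*}
Decompose $\Gamma$ as in \eqref{etasum}. Since $\det V^\zeta=\langle V^{-1}\zeta,\zeta\rangle\det V$, we obtain
\begin{align}\label{AH}
\Big(\frac AH\Big)'=\sin^{2m}t\;\rho\sum_a\lambda_a\det V^{\zeta_a}\,\frac{H+x(\zeta_a)}{H^2},&& x(\zeta):=\frac{\langle V^{-2}\zeta,\zeta\rangle}{\sin^2t\,\langle V^{-1}\zeta,\zeta\rangle}.
\end{align}
Fix $\zeta=\zeta_a$, and let $\mu_1,\ldots,\mu_{m-1}\in(0,v_\delta(t)]$ be the eigenvalues of $V^\zeta$. Put
\begin{align*}
N_0=x(\zeta)+\cot t,&& N_j=\frac1{\mu_j\sin^2t}+\cot t,&& H_1=\sum_{j=1}^{m-1}N_j.
\end{align*}
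The number $x(\zeta)\sin^2t$ is a weighted mean of the eigenvalues of $V^{-1}$. Thus $N_j\geq1/\tau$ for all $j\geq0$, by \eqref{N}. The inverse of $V^\zeta$, extended by zero on $\zeta$, is
\[
V^{-1}-\frac{V^{-1}\zeta\otimes V^{-1}\zeta}{\langle V^{-1}\zeta,\zeta\rangle}.
\]
Taking its trace shows that $H=N_0+H_1$. Consequently
\[
\frac{H+x(\zeta)}{H^2}\leq\frac{2N_0+H_1}{(N_0+H_1)^2}+\frac c{H^2}\leq\frac1{H_1}+\frac{\tau c}{H_1}=\frac h{H_1}.
\]
For $j\geq1$ we have $(\mu_j\sin^2t)^{-1}\leq N_j+c\leq hN_j$. The inequality between harmonic and arithmetic means now yields
\[
\frac{H+x(\zeta)}{H^2}\leq\frac h{(m-1)^2}\sum_{j\geq1}\frac1{N_j}\leq\frac{h^2\sin^2t}{(m-1)^2}\sum_j\mu_j.
\]
On the other hand, Lemma \ref{quant}, applied to an orthonormal eigenbasis of $V^\zeta$, gives at $\nu=\gamma'(t)$
\[
\partial_s\det V_s^\zeta\big|_{s=t}\geq\tfrac{32}5\,h^2\sin^2t\;\det V^\zeta\sum_j\mu_j.
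\]
Insert these two estimates in \eqref{AH}, and use \eqref{etasum} together with $\dot\rho_s\geq0$. The result is
\[
\Big(\frac AH\Big)'\leq\frac5{32(m-1)^2}\,\sin^{2m}t\;\dot\eta_t(\gamma'(t)).
\]
Integrating from $t_0$ to $\pi$ and using \eqref{tail} and $\dot\eta\geq0$, we obtain \eqref{ray}.

Finally, integrate \eqref{ray} over $w\in SM$. In polar coordinates, the left-hand side gives $\int_M\vol(M\setminus B_p)\,dp$. By the invariance of the Liouville measure, the right-hand side gives
\[
\frac5{32}\cdot\frac{2m^3}{(m+1)(m-1)^2}\,Q=\frac5{16}\cdot\frac Q{(1-m^{-2})(1-m^{-1})}\leq\frac56\,Q,
\]
because $m\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
The fundamental group is finite by Myers' theorem. After passing to the universal cover, we may assume that $M$ is simply connected. Since $f\leq1$, Propositions \ref{aver} and \ref{far} give
\[
\vol(M)\int_Mf\leq\int_M\left(\int_{B_p}f+\vol(M\setminus B_p)\right)dp\leq\omega_n\vol(M)-\tfrac16\,Q.
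\]
This proves the inequality, which is an equality for the unit sphere.

Conversely, equality forces $Q=0$, so $\eta_s$ does not depend on $s$. As $s\to0$ we have $V_s\to0$ and $\rho_s\to1$, hence $\eta\equiv0$. By \eqref{Aprime}, $\det J(\pi)=0$ along every geodesic.

Shankar, Spatzier and Wilking \cite{SSW} proved that a complete simply connected manifold with $\sec\leq1$, in which every geodesic has a conjugate point at time $\pi$, is a compact symmetric space of rank one. The pinching excludes the projective spaces. Thus $M$ is a round sphere, and its radius is $1$ because its conjugate radius is $\pi$. \qed

\section{Closing remarks}

Theorem \ref{th2} contains a volume comparison in which the only lower bound is on the scalar curvature.

\begin{cor}
Under the hypotheses of Theorem \ref{th2}, suppose that $\Scal\geq\sigma$ for a constant $\sigma>(n-1)(n-2)$. Then the mean volume of the balls of radius $\pi$ is at most
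\[
\frac{2(n-1)\omega_n}{\sigma-(n-1)(n-2)}.
\]
\end{cor}

We have not optimized the constant $19/20$, and we do not know whether \eqref{main} holds for every closed connected manifold with $\sec\leq1$ and injectivity radius at least $\pi$. A proof in that generality would have to use connectedness, since two disjoint unit spheres violate \eqref{main}. It would also have to account for further extremal spaces. Indeed, $f$ vanishes on the cylinder $S^{n-1}\times[0,T]$, so the $C^{1,1}$ metric obtained by closing this cylinder with two unit hemispheres gives equality in \eqref{main} for every $T$.

\end{document}
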